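# A short proof of the homotopy principle for complete minimal surfaces of finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alarcón, Forstnerič and Lárusson proved that three spaces attached to an affine Riemann surface are weakly homotopy equivalent: the complete nonflat conformal minimal immersions of finite total curvature, the real parts of proper nonflat algebraic null curves, and the nowhere vanishing algebraic null 1-forms. We give a short proof that uses no Oka theory and no earlier h-principle. All the deformations are obtained by multiplying the 1-form by a single product of unipotent orthogonal matrices. The proof also shows that the maps are genuine homotopy equivalences, which answers a question of the same authors.

## 1. Introduction

Let $\overline M$ be a compact connected Riemann surface, $E\subset\overline M$ a nonempty finite set, $M=\overline M\setminus E$, and $n\ge3$. We write $z\cdot w=\sum z_aw_a$ for the standard bilinear form on $\mathbb C^n$. Consider the following spaces.

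- $X=\mathscr A^1(M,\mathbf A)$ is the space of $\mathbb C^n$-valued meromorphic 1-forms $\phi$ on $\overline M$ that have no zeros or poles in $M$ and satisfy $\phi\cdot\phi=0$.
- $\mathrm{CMI}_*$ is the space of complete nonflat conformal minimal immersions $M\to\mathbb R^n$ of finite total curvature.
- $\Re\mathrm{NC}_*\subset \mathrm{CMI}_*$ is the space of real parts of proper nonflat algebraic null immersions $M\to\mathbb C^n$.

All spaces of maps and forms carry the compact-open topology on $M$, which is metrizable.

**Theorem.** *The three maps*
$$\Re\mathrm{NC}_*\hookrightarrow \mathrm{CMI}_*,\qquad \partial:\mathrm{CMI}_*\to X,\qquad \partial:\Re\mathrm{NC}_*\to X$$
*are homotopy equivalences. Moreover, $\Re\mathrm{NC}_*$ is a strong deformation retract of $\mathrm{CMI}_*$.*

### Previous results

Alarcón, Forstnerič and Lárusson proved that these maps are *weak* homotopy equivalences. This is their main result [3, Theorem 1.1]; see also the survey [9]. The analogue without completeness and finite total curvature is due to Forstnerič and Lárusson [10], following Alarcón and Forstnerič [1, 2].

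The proof in [3] is the only one I know of. It combines:

1. the parametric h-principle [10, Theorem 5.3], which rests on parametric convex integration and the parametric Oka principle;
2. a parametric algebraic approximation theorem for sections of flexible fibre bundles [3, §2], which extends [8];
3. period dominating sprays, together with a device for creating poles;
4. an algebraic version of the general position theorem [10, Theorem 5.4], to remove flat forms.

Whether the maps are genuine homotopy equivalences is left open in [3, §1]. The spaces were not known to have CW type, so Whitehead's theorem could not be applied.

### What is new

We replace all four ingredients by one formula, (4), and one lemma about its limits, Lemma 1. The only approximation theorem used is the classical Runge–Mergelyan theorem for scalar functions. Since the homotopies are written down on the whole spaces, we also obtain the stronger conclusion.

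The idea is as follows. If $N^3=0$, and a complex periodic function $\gamma$ has mean $1$ while $\gamma^2$ has mean $0$, then $\exp(\lambda\gamma N)$ has mean exactly $I+\lambda N$ for every $\lambda\in\mathbb C$. So, when $\gamma$ oscillates quickly along a homology basis, the period problem becomes almost *linear* on arbitrarily large balls. The same deformation makes forms nonflat and complete, by the identity theorem and Montel's theorem.

Several ingredients are borrowed. Fast oscillation is the basic device of convex integration [11, 12]. Products of flows with function coefficients, and the argument for surjectivity in Lemma 2, go back to the sprays of [1, Lemma 5.1]. Unipotent flows on the null quadric are used in [3], and the maximum principle is used to force poles in [3, 4]. No result from these works is needed below. We do not treat the other cones considered in [3].

## 2. Notation and classical facts

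Let $R$ be the algebra of meromorphic functions on $\overline M$ with no poles in $M$. A form $\phi\in X$ is *flat* if it takes its values in a fixed complex line of $\mathbb C^n$. Put
$$Y=\{\phi\in X:\ \phi\text{ is nonflat and has a pole at every point of }E\}.$$

**Topology.** The surface $\overline M$ has a cell decomposition with one vertex $x_0\in M$, with $m\geq 0$ piecewise smooth loops $C_1,\dots,C_m:[0,1]\to M$ as edges, and with one open face $D_p\ni p$ for each $p\in E$. To obtain it, take the standard one-face decomposition and add a loop at $x_0$ around each point of $E$ except one. The boundary of a face runs through each edge at most twice.

Let $\Gamma$ be the 1-skeleton. It is a deformation retract of $M$, so the loops $C_a$ form a basis of $H_1(M,\mathbb Z)$. The periods of a holomorphic $\mathbb C^n$-valued 1-form $\phi$ on $M$ are recorded by
$$P\phi=\Big(\int_{C_1}\phi,\dots,\int_{C_m}\phi\Big)\in H:=(\mathbb C^n)^m .$$
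For a real linear subspace $V\subset H$, put $Y_V=\{\phi\in Y:P\phi\in V\}$.

**The Weierstrass representation** [6, 13]. A conformal minimal immersion $u:M\to\mathbb R^n$ is complete and of finite total curvature if and only if $\partial u$ is meromorphic on $\overline M$ with a pole at every point of $E$. Hence $u\mapsto(u(x_0),\partial u)$ gives homeomorphisms
$$\mathrm{CMI}_*\cong\mathbb R^n\times Y_{(i\mathbb R^n)^m},\qquad \Re\mathrm{NC}_*\cong\mathbb R^n\times Y_{\{0\}}, \tag{1}$$
with inverse $(v,\phi)\mapsto v+2\Re\int_{x_0}\phi$.

**The Runge–Mergelyan theorem** (Bishop [5] and Royden [14, Theorem 10]; see [7, §2]). *Let $K\subset M$ be compact, and suppose that every component of $\overline M\setminus K$ meets $E$. Then every continuous function on $K$ that is holomorphic in the interior of $K$ is a uniform limit on $K$ of functions in $R$.*

In particular, $R$ is dense in $C(\Gamma)$.

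## 3. The deformation

### Nilpotent matrices

For $u,v\in\mathbb C^n$ put $u\wedge v=uv^{T}-vu^{T}$. Let $N_1,\dots,N_r$ be the list of all matrices
$$N=u\wedge v,\qquad u=e_a\pm ie_c,\quad v=e_b,\qquad a,b,c\text{ distinct},$$
where $e_1,\dots,e_n$ is the standard basis. The image of $N$ lies in the span of $u$ and $v$, and $Nv=u$, $Nu=0$. Thus $N^3=0$.

Averaging over the two signs gives $e_a\wedge e_b$. Since $n\ge3$, the $N_j$ therefore span all skew-symmetric matrices. In particular their common kernel is $0$, and
$$\xi\cdot N_jz=0\ \text{ for all }j\quad\Longrightarrow\quad \xi\wedge z=0. \tag{2}$$

### Oscillating functions

Let $\beta_1,\dots,\beta_{2r}$ be translates, with pairwise disjoint supports, of one continuous 1-periodic real function of mean $1$. Put
$$\gamma_j=\tfrac{1+i}2\,\beta_{2j-1}+\tfrac{1-i}2\,\beta_{2j},\qquad j=1,\dots,r.$$
Then $\gamma_j^2=\frac i2(\beta_{2j-1}^2-\beta_{2j}^2)$, and so
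$$\int_0^1\gamma_j=1,\qquad\int_0^1\gamma_j^2=0,\qquad \gamma_j\gamma_l=0\quad(j\ne l). \tag{3}$$

In each $D_p\setminus\{p\}$ choose pairwise disjoint closed coordinate discs $U_{p,0},\dots,U_{p,r}$. Let $K$ be the union of $\Gamma$ and all these discs. The components of $\overline M\setminus K$ are the sets $D_p\setminus\bigcup_lU_{p,l}$, so the Runge–Mergelyan theorem applies to $K$.

For $\tau\ge1$ and $1\le j\le r$, define a continuous function $g_{j,\tau}$ on $K$ by $g_{j,\tau}(x_0)=\gamma_j(0)$ and
$$g_{j,\tau}(C_a(t))=\gamma_j\big(\tau\min\{t,1-t\}\big),\qquad g_{j,\tau}|_{U_{p,l}}=\begin{cases}1,&l=j,\\0,&l\ne j.\end{cases}$$
Choose $h_{j,\tau}\in R$, depending continuously on $\tau$, such that
$$|h_{j,\tau}-g_{j,\tau}|<1/\tau\quad\text{on }K.$$
This is possible because a function in $R$ that works for one value of $\tau$ also works for all nearby values. These local choices are glued by a partition of unity on $[1,\infty)$.

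### The formula

For $f=(f_1,\dots,f_r)\in R^r$ and $\tau\ge1$, set
$$T_\tau(f)=\exp(f_1h_{1,\tau}N_1)\cdots\exp(f_rh_{r,\tau}N_r). \tag{4}$$
Each exponential is a quadratic polynomial in its argument, so $T_\tau(f)$ has entries in $R$. Its values are complex orthogonal matrices, because the $N_j$ are skew-symmetric. Hence $(\tau,f,\phi)\mapsto T_\tau(f)\phi$ is a continuous map $[1,\infty)\times R^r\times X\to X$, and $T_\tau(0)=I$.

For $\phi\in X$, define the linear map
$$L_\phi:R^r\to H,\qquad L_\phi f=P\Big(\sum_jf_jN_j\phi\Big).$$

**Lemma 1.** *Let $\tau_k\to\infty$, let $f^k\to f$ in $R^r$, and let $\phi_k\to\phi$ in $X$. Put $\psi_k=T_{\tau_k}(f^k)\phi_k$.*

*(a) We have $P\psi_k\to P\phi+L_\phi f$.*

*(b) If $\phi\in Y$, or if no $f_j$ is the zero function, then $\psi_k\in Y$ for all large $k$.*

*Proof.* (a) The functions $g_{j,\tau}$ are uniformly bounded, and $g_{j,\tau}g_{l,\tau}=0$ for $j\neq l$. Therefore, uniformly on $\Gamma$,
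$$T_{\tau_k}(f^k)=I+\sum_j g_{j,\tau_k}f_jN_j+\tfrac12\sum_j g_{j,\tau_k}^2f_j^2N_j^2+o(1).$$
Apply this to $\phi_k=\phi+o(1)$ and integrate over the two halves of $C_a$. For continuous 1-periodic $\gamma$ and piecewise continuous $q$, the Riemann–Lebesgue lemma gives
$$\lim_{\tau\to\infty}\int_0^{1/2}\gamma(\tau t)\,q(t)\,dt=\int_0^1\gamma\ \int_0^{1/2}q .$$
By (3), in the limit $g_{j,\tau_k}$ is replaced by $1$ and $g_{j,\tau_k}^2$ by $0$. This proves (a).

(b) Put $\phi^0=\phi$, and $\phi^j=\exp(f_jN_j)\phi$ for $1\le j\le r$. By the choice of the $h_{j,\tau}$,
$$\psi_k\to\phi^l\quad\text{uniformly on }U_{p,l}\qquad(p\in E,\ 0\le l\le r). \tag{5}$$
Suppose that $\psi_k\notin Y$ for infinitely many $k$. After passing to a subsequence, we are in one of two cases.

*Case 1: every $\psi_k$ is flat.* Then $v_k\wedge\psi_k=0$ for some unit vectors $v_k\in\mathbb C^n$, and we may assume that $v_k\to v$. By (5) and the identity theorem, $v\wedge\phi^l=0$ on $M$ for all $l$. So $\phi$ is flat, and each $\phi^j$ is pointwise proportional to $\phi$.

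*Case 2: there is $p\in E$ at which no $\psi_k$ has a pole.* Cut $\overline M$ open along $\Gamma$, so that $D_p$ becomes the interior of a closed disc. On this closed disc $\psi_k$ has a continuous primitive $F_k$, holomorphic on $D_p$, which we normalize to vanish at a boundary point. Then
$$|F_k|\le2\int_\Gamma|\psi_k|$$
on the boundary, and hence on $D_p$ by the maximum principle. The right-hand side is bounded in $k$, because the $h_{j,\tau}$ are uniformly bounded on $\Gamma$.

By Montel's theorem, a subsequence of $\psi_k=dF_k$ converges locally uniformly on $D_p$ to a holomorphic form $\psi$. By (5) and the identity theorem, $\psi=\phi^l$ on $D_p\setminus\{p\}$ for all $l$. So $\phi$ has no pole at $p$, and $\phi^j=\phi$ on $M$ for each $j$.

In both cases $\phi\notin Y$, and at every point of $M$ the value of $\phi$ is an eigenvector of $\exp(f_jN_j)$. This matrix is unipotent, so the eigenvalue is $1$. Thus
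$$0=\big(\exp(f_jN_j)-I\big)\phi=\big(I+\tfrac12f_jN_j\big)f_jN_j\phi .$$
The matrix $I+\frac12f_jN_j$ is invertible, so $f_jN_j\phi=0$ for all $j$. Since $\phi\notin Y$, the hypothesis says that no $f_j$ is the zero function. Hence $N_j\phi=0$ for all $j$. This forces $\phi=0$, a contradiction. ∎

## 4. Two applications of partitions of unity

**Lemma 2.** *There is a continuous map $Y\times H\to R^r$, $(\phi,w)\mapsto B_\phi w$, which is complex linear in $w$ and satisfies $L_\phi B_\phi w=w$.*

*Proof.* We first show that $L_\phi$ is surjective for $\phi\in Y$. Suppose that $(\xi_1,\dots,\xi_m)\in(\mathbb C^n)^m$ annihilates its image, that is,
$$\sum_a\int_{C_a}q\,(\xi_a\cdot N_j\phi)=0\qquad\text{for all }q\in R\text{ and all }j.$$
By density this holds for all $q\in C(\Gamma)$. Taking $q$ supported in $C_a\setminus\{x_0\}$, we see that the holomorphic form $\xi_a\cdot N_j\phi$ vanishes along $C_a$, and hence on $M$. By (2), $\xi_a\wedge\phi=0$. Since $\phi$ is nonflat, $\xi_a=0$ for every $a$.

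Now let $B$ be a linear right inverse of $L_{\phi_0}$, where $\phi_0\in Y$. For $\phi$ near $\phi_0$, the map $B(L_\phi B)^{-1}$ is a right inverse of $L_\phi$ that depends continuously on $\phi$. Convex combinations of right inverses are right inverses, so a partition of unity on $Y$ finishes the proof. ∎

**Lemma 3.** *Let $Z$ be a metrizable space and $S\subset Z\times[1,\infty)$. Suppose that $S$ contains no sequence $(z_k,\tau_k)$ such that $z_k$ converges in $Z$ and $\tau_k\to\infty$. Then there is a continuous function $\tau:Z\to[1,\infty)$ whose graph misses $S$.*

*Proof.* By hypothesis, $Z$ is covered by open sets $O$, each with a number $t_O\geq1$ such that $O\times[t_O,\infty)$ misses $S$. Take a locally finite partition of unity $(\chi_O)$ subordinate to this cover, and put $\tau=\sum_O t_O\chi_O$. For each $z$ we have $\tau(z)\ge t_O$ for some $O\ni z$. ∎

## 5. Proof of the theorem

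### Step 1. The inclusion $Y\hookrightarrow X$ is a homotopy equivalence

Let $\mathbf 1=(1,\dots,1)\in R^r$ and
$$Z=\{(t,\phi)\in[0,1]\times X:\ t>0\text{ or }\phi\in Y\}.$$
By Lemma 1(b), Lemma 3 applies to the set of $(t,\phi,\tau)\in Z\times[1,\infty)$ with $T_\tau(t\mathbf 1)\phi\notin Y$. So there is a continuous function $\tau$ on $Z$ such that
$$T_{\tau(t,\phi)}(t\mathbf 1)\phi\in Y\qquad\text{for all }(t,\phi)\in Z.$$
Define $\rho:X\to Y$ by $\rho(\phi)=T_{\tau(1,\phi)}(\mathbf 1)\phi$. As $t$ runs through $[0,1]$:

- $T_{\tau(t,\phi)}(t\mathbf 1)\phi$, for $\phi\in Y$, is a homotopy in $Y$ from $\mathrm{id}_Y$ to $\rho|_Y$;
- $T_{\tau(1,\phi)}(t\mathbf 1)\phi$, for $\phi\in X$, is a homotopy in $X$ from $\mathrm{id}_X$ to $\rho$.

Thus $\rho$ is a homotopy inverse of the inclusion.

### Step 2. Moving the periods

We construct a continuous map $\Phi:Y\times H\to Y$ such that
$$\Phi(\phi,0)=\phi,\qquad P\,\Phi(\phi,c)=P\phi+c. \tag{6}$$

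For $\phi\in Y$ and $\tau\geq 1$, define $\varepsilon_{\phi,\tau}:H\to H$ by
$$P\big(T_\tau(B_\phi w)\phi\big)=P\phi+w+\varepsilon_{\phi,\tau}(w).$$
This is a holomorphic polynomial map in $w$, and it vanishes at $w=0$. We claim that there is a continuous function $\tau=\tau(\phi,c)$ on $Y\times H$ such that
$$T_\tau(B_\phi w)\phi\in Y\quad\text{and}\quad|\varepsilon_{\phi,\tau}(w)|\le1\qquad\text{whenever }|w|\le|c|+3. \tag{7}$$

Suppose that (7) fails for $(\phi_k,c_k,\tau_k)$ at a point $w_k$, where $(\phi_k,c_k)\to(\phi,c)$ in $Y\times H$ and $\tau_k\to\infty$. The $w_k$ are bounded, so we may assume that $w_k\to w$. Apply Lemma 1 with $f^k=B_{\phi_k}w_k\to B_\phi w$. Since $L_\phi B_\phi w=w$, part (a) gives $\varepsilon_{\phi_k,\tau_k}(w_k)\to0$. Part (b) gives $T_{\tau_k}(f^k)\phi_k\in Y$ for large $k$. This is a contradiction, so the claim follows from Lemma 3.

Fix this function $\tau$. By (7) and Cauchy's estimate, $\|d\varepsilon_{\phi,\tau}\|\le\frac12$ on the ball $|w|\le|c|+1$. Hence
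$$w\mapsto c-\varepsilon_{\phi,\tau}(w)$$
is a contraction of this ball into itself. Let $w(\phi,c)$ be its unique fixed point. Then $w(\phi,0)=0$. The function $w(\phi,c)$ is locally bounded and, by uniqueness, has closed graph, so it is continuous. The map
$$\Phi(\phi,c)=T_{\tau(\phi,c)}\big(B_\phi\,w(\phi,c)\big)\,\phi$$
takes values in $Y$ by (7), and it satisfies (6).

### Step 3. Conclusion

Let $V\subset H$ be a real linear subspace and $\pi:H\to V$ a real linear projection. By (6),
$$(t,\phi)\mapsto\Phi\big(\phi,\ t(\pi P\phi-P\phi)\big),\qquad 0\le t\le1,$$
is a strong deformation retraction of $Y$ onto $Y_V$. Together with Step 1, this shows that $Y_V\hookrightarrow X$ is a homotopy equivalence. Taking $V=(i\mathbb R^n)^m$ and $V=\{0\}$ and using (1), we see that both maps $\partial$ are homotopy equivalences.

Finally, $\Phi(\phi,-tP\phi)$ has periods $(1-t)P\phi$. So the deformation retraction onto $Y_{\{0\}}$ preserves $Y_{(i\mathbb R^n)^m}$. By (1), $\Re\mathrm{NC}_*$ is a strong deformation retract of $\mathrm{CMI}_*$. ∎

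**Remark.** Formula (6) also shows that $P:Y_V\to V$ is a Hurewicz fibration. Indeed, given a continuous family $\phi_s\in Y_V$ and a homotopy $c_{s,t}\in V$ with $c_{s,0}=P\phi_s$, a lift is $\Phi(\phi_s,c_{s,t}-c_{s,0})$. In particular the flux map $\mathrm{CMI}_*\to H^1(M,\mathbb R^n)$, $u\mapsto 2\Im P(\partial u)$, is a Hurewicz fibration. It was shown to be a Serre fibration in [3, §6].
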